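# Three-fluid cosmology in Einstein gravity: which solutions are elementary?

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine when the comoving time, or the conformal time, of a Friedmann-Lemaître-Robertson-Walker universe with three (real or effective) fluids is an elementary function of the scale factor. The equation of state parameters are arbitrary real constants. The densities are also arbitrary, apart from one explicit relation at which the Friedmann equation has a double zero. The parameters must be in arithmetic progression and satisfy one integrality condition, and no fine-tuning of the densities produces further solutions. This extends the two-fluid classification based on the Chebyshev theorem. With four fluids, integrability does depend on the densities.

## 1 Introduction

Elementary solutions of the Einstein-Friedmann equations with several fluids go back at least to the 1960s. Jacobs [1], Vajk [2], and McIntosh & Foyster [3] found most of the two-fluid cases. Chen, Gibbons, Li & Yang [4] organized them using the Chebyshev theorem on binomial integrals [5]. The review by Faraoni, Jose & Dussault [6] presents the resulting necessary and sufficient condition for two fluids with rational equation of state parameters. For three fluids it lists the known solutions.

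Other treatments of three components either reduce the problem to a binomial integral [7, 8] or construct solvable families [9]. We know of no published condition that is necessary for three fluids in general.

The difficulty is that two densities can be scaled away, while three leave a continuous parameter. An integral that is elliptic or hyperelliptic for generic values of a parameter can become elementary at isolated values, through torsion points on a Jacobian [10, 11]. For example, Cohen's elementary integral $\int x\,dx/\sqrt{x^4+10x^2-96x-71}$ (see [12]) is formally the comoving time of a universe with four components. Integration algorithms test one integrand at a time, and the finiteness results of Masser & Zannier [11] do not locate the exceptional values.

Here we show that, for three fluids without a double zero, there are no such values. Section 2 states the result, Secs. 3–5 and the appendices prove it, and Sec. 6 lists its consequences.

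Several tools are borrowed. Counting sign changes in a cyclic system is a device of Mallet-Paret & Smith [13], and zeros of recurrences like ours, with constant coefficients, are located in [14]. Constraining torsion parameters by reduction modulo primes follows the spirit of Stoll [15]. The function $E$ of Sec. 5 is, up to sign, Hecke's [16].

## 2 Field equations and reduction to quadratures

### 2.1 Real and effective fluids

As in [6], the cosmological constant and the spatial curvature count as fluids with $w=-1$ and $w=-1/3$. For three non-interacting fluids with constant $w_1<w_2<w_3$,

$$
H^2=\sum_{i=1}^3 c_i\,a^{-e_i},\qquad c_i=\frac{8\pi}{3}\rho_i^{(0)}\neq0,\qquad e_i=3(w_i+1). \tag{2.1}
$$

The comoving time is $t=\int da/(aH)$. The conformal time $\eta=\int da/(a^2H)$ is the same integral with each $e_i$ replaced by $e_i-2$, so it suffices to discuss $t$.

A function is *elementary* if it is built from $a$ and complex constants by finitely many algebraic operations, exponentials, and logarithms.

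### 2.2 The trinomial integral

Suppose that $(w_2-w_1)/(w_3-w_1)=l/n$ is rational and in lowest terms. Set

$$
k=n-l,\qquad \delta=\frac{e_3-e_1}{n},\qquad u=a^{-\delta},\qquad M=\frac{e_1}{2\delta}.
$$

Then $dt=-\omega_M/(\delta\sqrt{c_1})$, where

$$
\omega_j=\frac{du}{u^{j+1}\sqrt Q},\qquad Q=1-Bu^l-Cu^n, \tag{2.2}
$$

with $B=-c_2/c_1$ and $C=-c_3/c_1$. Up to a complex rescaling of $u$, the problem depends only on $l,n,M$ and

$$
z=B^n/C^l .
$$

The inversion $u\to1/u$ exchanges $(l,M)$ with $(k,M')$, where $M'=-M-n/2$.

The polynomial $Q$ has a multiple zero exactly when

$$
\left(-\frac{\rho_2^{(0)}}{n}\right)^{n}=\left(\frac{\rho_1^{(0)}}{k}\right)^{k}\left(\frac{\rho_3^{(0)}}{l}\right)^{l}. \tag{2.3}
$$

We call such densities *critical*. Positive densities are never critical if $n$ is odd. If $(w_2-w_1)/(w_3-w_1)$ is irrational, no densities are called critical.

### 2.3 The integrability condition

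**Theorem.** *Let $w_1<w_2<w_3$ be real, and let the densities be non-zero and not critical. Then $t(a)$ is elementary if and only if*

$$
w_2=\frac{w_1+w_3}{2}\qquad\text{and}\qquad\frac{w_1+1}{w_3-w_1}\in\mathbb Z, \tag{2.4}
$$

*and $\eta(a)$ is elementary if and only if*

$$
w_2=\frac{w_1+w_3}{2}\qquad\text{and}\qquad\frac{w_1+1/3}{w_3-w_1}\in\mathbb Z. \tag{2.5}
$$

Condition (2.4) says that $n=2$ and $M\in\mathbb Z$. Its sufficiency is classical, since an Euler substitution then makes $\omega_M$ rational. The new statement is its necessity, which we prove for complex densities.

## 3 Three fluids: algebraic conditions

### 3.1 Liouville's theorem and a recurrence

Liouville's theorem [17] concerns a differential field with derivation $D$ and constants $\mathbb C$. An element with an elementary primitive has the form $Dg+\sum\gamma_i\,DF_i/F_i$, with $g,F_i$ in the field and $\gamma_i\in\mathbb C$.

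The $\gamma_i$ can be taken linearly independent over $\mathbb Q$. On an algebraic curve, the zeros and poles of each $F_i$ then lie among the points where the integrand has a non-zero residue. In particular, an elementary integral without residues is algebraic.

Direct differentiation gives

$$
d\left(u^{-j}\sqrt Q\right)=-j\,\omega_j+B\left(j-\tfrac l2\right)\omega_{j-l}+C\left(j-\tfrac n2\right)\omega_{j-n}. \tag{3.1}
$$

Let $S$ be the set of non-negative integer combinations of $l$ and $n$. The following is proved in Appendix A.

**Lemma 1.** *Let $x_0=1$, let $x_i=0$ for $i<0$, and let*

$$
x_i=B\kappa_i\,x_{i-l}+C\kappa_i'\,x_{i-n}\qquad(1\le i\le J),
$$

*with $\kappa_i>0$ for $i\ge l$ and $\kappa'_i>0$ for $i\ge n$. Then $x_i=0$ for $i\notin S$. If also $x_i=0$ for some $i\in S$ with $i\le J$, then $z$ is real and negative, and at most one of $x_{J-n+1},\dots,x_J$ vanishes.*

### 3.2 Primitives without logarithms

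**Lemma 2.** *If $\omega_M=d\big(p(u)\,u^{-M}\sqrt Q\big)$ with $p$ rational, then $M$ or $M'$ is an integer, and $n=2$. The first conclusion also holds for a binomial ($B=0$, $n\ge1$).*

*Proof.* The zeros of $Q$ are simple, so a pole of $p$ at any $u\ne0$ would make the derivative more singular than $\omega_M$. The primitive is therefore a finite combination of terms $u^{-j}\sqrt Q$ with $j\in M+\mathbb Z$.

In its derivative, $\omega_{j_{\max}}$ and $\omega_{j_{\min}-n}$ each arise from a single term. They cannot both survive, so $j_{\max}=0$ or $j_{\min}=n/2$. This proves the first claim.

By inversion, assume $j_{\max}=0$. The primitive is $p_0\sqrt Q$, where $p_0$ is a polynomial of some degree $d$ with $p_0(0)\neq0$, and $M=-d-n$. Hence $p_0\sqrt Q=p_0(0)+O(u^{d+n})$. Writing $Q^{-1/2}=\sum r_iu^i$, we find

$$
r_d\ne0,\qquad r_{d+1}=\dots=r_{d+n-1}=0 .
$$

Taking residues in (3.1) shows that the $r_i$ obey a recurrence as in Lemma 1. Thus $d\in S$, and $r_{d+l}=0$ with $d+l\in S$. Lemma 1 with $J=d+n-1$ gives $n-1\le1$. ∎

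Appendix B uses Lemma 2 to exclude all cases in which $(w_2-w_1)/(w_3-w_1)$ or $M$ is irrational.

Let $M$ be rational. A residue can occur only over $u=0$, when $M$ is a non-negative integer, or over $u=\infty$, when $M'$ is one. If there is no residue, an elementary primitive lies in the cyclic extension $\mathbb C(u,u^{-M}\sqrt Q)$ of $\mathbb C(u)$. Projecting it onto the eigenspace of $u^{-M}\sqrt Q$ gives the situation of Lemma 2.

This proves the theorem for $n=2$. For $n\ge3$ it leaves, after an inversion if needed, only the following hypothesis:

$$
n\geq3,\qquad M\in\mathbb Z_{\ge0},\qquad r\equiv r_M\ne0,\qquad \textstyle\int\omega_M\ \text{is elementary}. \tag{3.2}
$$

We assume (3.2) until the end of Sec. 5 and derive a contradiction.

### 3.3 Primitives with a logarithm

On the Riemann surface of $\sqrt Q$, the only poles of $\omega_M$ are the two points $P_\pm$ over $u=0$. Liouville's theorem gives

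$$
\omega_M=dg+r\,\omega_*,\qquad \omega_*=\frac{dF}{\nu F}=q(u)\,\omega_0 . \tag{3.3}
$$

Here $F$ has divisor $\nu(P_+-P_-)$, and $q=1+q_1u+\dots$ is a polynomial of degree less than $n/2$.

We may normalize so that $\sqrt Q\to-\sqrt Q$ sends $g$ to $-g$ and $F$ to $1/F$. Then $g=0$ and $F=\pm1$ at every branch point. Therefore

$$
\frac1r\int\omega_M=\int\omega_*\in i\,\mathbb R\qquad\text{between any two branch points}. \tag{3.4}
$$

If $M=0$, then $g=0$ and $q=1$. If $M>0$, regularity at infinity gives

$$
g=-\frac{\sqrt Q}{M}\sum_jR_ju^{-j},
$$

with $R_M=1$ and $R_j=0$ unless $n/2\le j\le M$. By (3.1),

$$
jR_j=B\left(j+\tfrac l2\right)R_{j+l}+C\left(j+\tfrac n2\right)R_{j+n}\qquad(1\le j<M), \tag{3.5}
$$

$$
q_1=\frac{B(l-2)R_{l-1}+C(n-2)R_{n-1}}{Bl\,R_l+Cn\,R_n}. \tag{3.6}
$$

Lemma 1 applies to $x_i=R_{M-i}$ with $J=M-1$, and there are two possibilities.

**Case (A): $S$ does not meet the open interval $(M-n/2,M)$.** No multiple of $l$ lies in this interval, so $l>n/2>k$. Since $r_M\neq0$, we have $M\in S$. A representation of $M$ that uses $n$ would put $M-k$ in $S$, so $M=\alpha l$ for an integer $\alpha\geq1$.

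The numbers $(\alpha-1)l+jk$, with $0\le j\le\alpha-1$, belong to $S$. They start below the interval and their steps are too short to jump over it. Hence $(\alpha-1)n\le M-n/2$, and so

$$
l>k,\qquad M=\alpha l,\qquad1\le\alpha\le\frac n{2k}. \tag{3.7}
$$

**Case (B): $S$ meets this interval.** Lemma 1 gives $z<0$ and allows only one zero among $R_1,\dots,R_n$. Hence $n=3$ or $4$, and that zero is $R_1$.

If moreover $l=1$, rescale to $B=1$. The sign pattern (A.2) shows that $R_2,\dots,R_n$ have a common sign, so (3.6) gives $q_1>0$.

## 4 Three fluids: conditions on the periods

### 4.1 A formula for the periods

Consider the Schwarz-Christoffel map

$$
\zeta=n\ln\lambda-l\ln(1-\lambda),\qquad\frac{d\zeta}{d\lambda}=\frac{n-k\lambda}{\lambda(1-\lambda)},
$$

on the $\lambda$-plane cut along $(-\infty,0]$ and $[1,\infty)$. It is conformal onto the strip $|\mathrm{Im}\,\zeta|<n\pi$, minus two slits running to the right at heights $\pm l\pi$. Denote the inverse by $\lambda(\zeta)$, and set $\varphi=\mathrm{Im}\,\zeta$. Then $\mathrm{Im}\,\lambda$ has the sign of $\varphi$.

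Choose $\zeta$ with $e^\zeta=z$, $|\varphi|<n\pi$, and $|\varphi|\ne l\pi$. Rescale so that $B=1$ and $C=e^{-\zeta/l}$. Along the path

$$
u(v)=\left[v\,\lambda(\zeta-k\ln v)\right]^{1/l},\qquad1\le v<\infty,
$$

one has $Q=1-v$ and $du/u=dv/[v(n-k\lambda)]$. The path joins a zero of $Q$ to infinity. With $\sqrt Q=i\sqrt{v-1}$, the integral of $\omega_{\alpha l}$ along it is $-iG_\alpha(\zeta)$, where

$$
G_\alpha(\zeta)=\int_1^\infty\frac{h_\alpha\big(\lambda(\zeta-k\ln v)\big)}{v^{\alpha+1}\sqrt{v-1}}\,dv,\qquad h_\alpha(\lambda)=\frac{\lambda^{-\alpha}}{n-k\lambda}. \tag{4.1}
$$

If $n$ is odd, infinity is a branch point. If $n$ is even, we need a second path for the same $Q$. It is $e^{2\pi ij/l}$ times the path belonging to $\zeta+2\pi i$, where $jn\equiv-1\pmod l$.

As $v\to\infty$, the ratio of the two paths tends to $e^{2\pi i(jn+1)/(ln)}$, whose $(n/2)$-th power is $-1$. They therefore end at different points over infinity, and can be joined after reversing the sign of $\sqrt Q$ on one of them.

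Thus, up to a factor $-i$, the quantity

$$
G_\alpha(\zeta)\quad(n\text{ odd}),\qquad G_\alpha(\zeta)+G_\alpha(\zeta+2\pi i)\quad(n\text{ even}) \tag{4.2}
$$

is an integral of $\omega_{\alpha l}$ between branch points. For odd $n$ we can take $0<\varphi\le2\pi$. For even $n$ we can take $0\le\varphi\le\pi$, after complex conjugation if necessary.

### 4.2 $M=0$, and case (B) with $l=1$

Here $\omega_*=\omega_0$, or else $l=1$ and $\omega_*=\omega_0+q_1\omega_{-1}$ with $q_1>0$. Both $h_0$ and $h_{-1}$ map the upper half-plane into itself. The corresponding combination of the quantities (4.2) has positive imaginary part, which contradicts (3.4).

If $\varphi$ or $\varphi+2\pi$ equals $l\pi$, lower $\varphi$ by $\epsilon$ with $q_1$ fixed, and let $\epsilon\to0$. The integral between branch points converges to one for the original form, since the zeros of $Q$ remain simple. Its imaginary part stays positive by Fatou's lemma, because the limiting $\lambda$ is non-real for large $v$.

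### 4.3 Case (A)

With $B=1$, the residue $r=\binom{2\alpha}{\alpha}4^{-\alpha}$ is real, so (4.2) must be real. For $\varphi>0$, define angles in $(0,\pi)$ by

$$
\theta=\arg\lambda,\qquad\psi=-\arg(1-\lambda),\qquad\chi=-\arg(n-k\lambda).
$$

Then $\varphi=n\theta+l\psi$ and $h_\alpha=|h_\alpha|e^{-i\beta}$, with $\beta=\alpha\theta-\chi$. We claim that

$$
\mathrm{Re}\,\lambda<\frac n{2k},\qquad0<\beta<\frac{\alpha\varphi}{n}\le\frac\varphi2, \tag{4.3}
$$

whenever $l\ge3$ and $0<\varphi\le(l+1)\pi/2$, or $l=2$ and $0<\varphi\le\pi$.

If $\psi\le\pi/2$, then $\mathrm{Re}\,\lambda\le1$. Otherwise $l\ge3$, $n\geq4$, $\theta<\pi/(2n)$ and $\psi<2\pi/3$. Then $\tan\theta\,|\cot\psi|<\tan(\pi/2n)/\sqrt3<1/n$, and

$$
\mathrm{Re}\,\lambda=\frac1{1+\tan\theta\cot\psi}<\frac n{n-1}\le\frac n{2k}.
$$

The first inequality of (4.3) implies $\chi<\theta$, which gives the rest.

**Odd $n$.** For $n\ge5$, (4.3) gives $\mathrm{Im}\,G_\alpha<0$ for all $0<\varphi\le2\pi$, a contradiction. For $n=3$, (3.7) gives $l=M=2$. The same argument for $0<|\varphi|\le\pi$ then forces $z>0$.

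**Even $n\ge6$.** Now $l\ge5$, so (4.3) holds up to height $3\pi$. Fix $\mathrm{Re}\,\zeta$, and let $h',h''$ be the values of $h_\alpha$ at heights $\varphi$ and $\varphi+2\pi$, with angles $\beta',\beta''$. It suffices to prove $\mathrm{Im}(h'+h'')<0$.

Since $0\le\beta'<\pi/2$ and $\beta''>0$, this is clear if $\beta''<\pi$. Otherwise $\alpha>n/3$, and so $k=1$.

Put $\theta_0=\pi/2-\theta$. Up to height $3\pi\le n\pi/2$ we have $\psi\le n\theta_0/l\le6\theta_0/5$, whence

$$
|\lambda|=\frac{\sin\psi}{\sin(\theta+\psi)}\le\frac{\sin(6\theta_0/5)}{\cos(\theta_0/5)}<1.3\cos\theta .
$$

Thus $\lambda$ lies in the disc with diameter $[0,2n/(n+1)]$. This disc is the region $|\mu|<1/n$, where $\mu=(1-\lambda)/(n-\lambda)$. Moreover,

$$
\Phi\equiv-\frac{d\ln h_\alpha}{d\zeta}=\left(\alpha-\frac1l\right)\mu+\frac nl\,\mu^2 .
$$

Hence $|\Phi|<\alpha/n\le1/2$. At positive heights $\mathrm{Im}\,\Phi<0$, because $\mathrm{Im}\,\mu<0$ and $\alpha>3/l$.

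Since $\partial_\varphi\ln|h_\alpha|=\mathrm{Im}\,\Phi$ and $\partial_\varphi\beta=\mathrm{Re}\,\Phi$, we obtain $|h''|<|h'|$ and $\pi\le\beta''<\beta'+\pi$. Therefore $\mathrm{Im}(h'+h'')<0$, a contradiction.

**The case $n=4$.** Here $l=3$ and $\alpha\le2$. Consider $G_\alpha(\zeta-2\pi i)+G_\alpha(\zeta)$ on the strip $0\le\varphi\le\pi$. It is holomorphic and $O(e^{|\mathrm{Re}\,\zeta|/2})$, as follows from (4.3) and $|\lambda|^4=e^{\mathrm{Re}\,\zeta}|1-\lambda|^3$.

Its imaginary part vanishes for $\varphi=\pi$, and is positive for $\varphi=0$ by (4.3). By the Phragmén-Lindelöf principle it is positive inside the strip as well. Hence $z<0$.

### 4.4 Summary

Only the following possibilities remain under (3.2):

- $(l,n)=(2,3)$ in case (B), with $z<0$;
- $(l,n)=(2,3)$ and $M=2$, with $z>0$;
- $(l,n)=(3,4)$ and $M>0$, with $z<0$.

Equation (3.3) is an algebraic identity, so it survives every field automorphism of $\mathbb C$, with $l,n,M$ unchanged. All images of $z$ are therefore real. It follows that **$z$ is algebraic, and all its conjugates obey the same restrictions**.

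## 5 Three fluids: the elliptic cases

### 5.1 Three tools

**The function $E$.** On a curve $Y^2=f(X)$ with $f$ a monic cubic, write $X=\wp(\tau)+\mathrm{const}$ and $Y=\wp'(\tau)/2$. Let $\zeta_W$ be the Weierstrass zeta function, and let $\mathcal L$ be the $\mathbb R$-linear map sending periods to quasi-periods. Put $E=\mathcal L-\zeta_W$. This is an odd function on the curve, vanishing at points of order two.

By the Legendre relation, $E(P)$ is the unique constant for which

$$
\left(\frac{Y_P}{X-X_P}+E(P)\right)\frac{dX}Y \tag{5.1}
$$

has purely imaginary periods. The addition formula for $\zeta_W$ gives

$$
E(P_1)+E(P_2)-E(P_1+P_2)=\text{slope of the chord or tangent }P_1P_2 . \tag{5.2}
$$

If $f$ is real, then $\zeta_W'=-\wp$ gives, along the real locus,

$$
dE=\frac{(X-X_0)\,dX}{2Y} \tag{5.3}
$$

for a real constant $X_0$.

**Reduction.** Take a Weierstrass equation that is integral at a place above a prime $p$. The origin and the points with non-integral $X$ form a subgroup whose torsion has $p$-power order [18, Chs. IV, VII]. If $P$ has finite order $N$, and order $m$ modulo this subgroup, then $N=mp^j$ with $j\ge0$.

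**Kronecker's theorem** [19]. An algebraic integer with all conjugates in $[-2,2]$ is conjugate to some $2\cos(2\pi/m)$. In particular, if its conjugates lie in $(-3/2,6/5)$, it equals $-1$, $0$, or $1$.

### 5.2 The case $(l,n)=(2,3)$

Rescale to $B=C=z$, and set $X=-zu$, $Y=z\sqrt Q$. Then

$$
Y^2=X^3-zX^2+z^2,\qquad P=(0,z),\qquad2P=(z,-z),\qquad3P=(4,8-z).
$$

Here $P_\pm=\pm P$. By (3.3), $P$ has finite order $N$, and comparison with (5.1) gives $E(P)=-q_1$.

Put $s=z/4$. The substitution $(X,Y)\to(4X,8Y+4s)$ gives $Y^2+sY=X^3-sX^2$. The abscissae of $P,2P,3P,4P$ become $0,s,1,s^2-s$. At a finite place above $p$, reduction gives:

| Condition | Order $N$ |
|---|---|
| $\lvert s\rvert<1$ | $3p^j$ |
| $\lvert s\rvert>1$ | $4p^j$ |
| $\lvert s-1\rvert<1$ | $5p^j$ |
| $\lvert s-2\rvert<1$, $p$ odd | $6p^j$ |

For the first row, divide $X$ by $s^{2/3}$ and $Y$ by $s$. The reduced curve is $Y^2+Y=X^3$, on which $(0,0)$ has order three. For the second, divide $X$ by $s$ and $Y$ by $s^{3/2}$, so that $2P$ is integral and $4P$ is not. In the last two rows, $3P$ reduces to $-2P$ and to a point of order two, respectively.

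**Case (B).** All conjugates of $s$ are negative, so $|s-1|>1$ and $|s-2|>1$ at every archimedean place. The product formula gives a finite place with $|s-1|<1$, and one with $|s-2|<1$. The first makes $N=5p^j$. The second makes $N$ a multiple of $6$ or of the form $3\cdot2^{j'}$. These requirements are incompatible.

**The case $M=2$.** Equation (3.6) gives $E(P)=-1/2$. With $x=1/u$,

$$
\omega_*=-\frac{(x+1/2)\,dx}{\sqrt{x(x^3-zx-z)}} .
$$

Suppose $z>27/4$. The cubic has its largest negative zero $x_1$ in $(-3/2,-1)$. On $(x_1,0)$ the radicand is $-x(x-x_1)$ times a positive increasing function. The mean of $x$, weighted by the inverse square root, is therefore less than $x_1/2<-1/2$. So $\int_{x_1}^0\omega_*$ is real and non-zero, contrary to (3.4).

The value $z=27/4$ is critical. Hence all conjugates of $s$ lie in $(0,27/16)$.

If $s=1$, then $N=5$ and (5.2) gives $E(P)=-2/5$, which is excluded. So $0<|s-1|<1$ at every archimedean place. Some finite place has $|s|>1$, and $N=4p^j$.

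The conjugates of $1/(2-s)-2$ lie in $(-3/2,6/5)$. If this number is an algebraic integer, then $s=3/2$ or $5/3$. The first row of the table then makes $N$ odd, which is impossible. Hence some finite place has $|s-2|<1$. This is compatible with $N=4p^j$ only if $N=12$.

Then $E(6P)=0$, and (5.2) yields

$$
3E(P)=-2+\frac{12-2z}{8-z}=-\frac4{8-z}.
$$

Thus $z=16/3$. For this value $6P=(-5/3,3)$ in the original coordinates, which is not a point of order two. This is a contradiction.

### 5.3 The case $(l,n)=(3,4)$

Put $b=-z/4>0$ and $\xi=q_1B/C$. Both are invariant under rescaling of $u$. Rescale to $B=-C=4b$, and set $x=1/u$, $X=x^2(1+\sqrt Q)/2$, $Y=xX-b/2$. Then

$$
Y^2=f(X)=X^3-bX+\frac{b^2}4,\qquad2\omega_*=\left(-\frac b{2X}+\xi\right)\frac{dX}Y-\frac{dX}X . \tag{5.4}
$$

The poles of $\omega_*$ are the origin and $-P$, where $P=(0,-b/2)$. Hence $P$ has finite order $N$, and $\xi=E(P)$. The tangent at $P$ has slope $1$, and

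$$
2P=\left(1,\tfrac b2-1\right),\quad3P=\left(b(b-2),\,-\tfrac b2(2b^2-6b+3)\right),\quad X(4P)=\left(\frac{b-3}{b-2}\right)^2-2 .
$$

Appendix C shows that (3.5) forces $\xi\ge2/3$, whereas $E(P)<2/3$ for $b\le2$ and for $b\ge9/2$. Therefore **all conjugates of $b$ lie in $(2,9/2)$**.

The shift $Y\to Y+X-b/2$ gives the model $Y^2+2XY-bY=X^3-X^2$. At a finite place above $p$:

- If $|b|>1$, rescaling this model gives the reduction $Y^2-Y=X^3$. So $N=3p^j$.
- If $|b|<1$ and $p$ is odd, rescaling (5.4) gives the reduction $Y^2=X^3-X$, with $P\mapsto(0,0)$. If $|b|<1$ and $p=2$, then $4P$ is non-integral. In both cases $N=2p^j$.
- If $|b^2-2b-1|<1$, then $3P$ reduces to $-2P$. So $N=5p^j$.

Since $b>1$ at every archimedean place, some finite place has $|b|<1$, and $N=2p^j$.

If $b$ is an algebraic integer, Kronecker's theorem applied to $3-b$ gives $b=3$ or $4$. Then $p=3$ or $2$, so $5\nmid N$. However, $b^2-2b-1$ equals $2$ or $7$, which forces $5\mid N$.

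If $b$ is not an algebraic integer, then also $N=3p'^{\,j'}$, so $N=6$. This requires $2b^2-6b+3=0$. That polynomial is irreducible and has the root $(3-\sqrt3)/2<2$.

Both alternatives are contradictory. Hypothesis (3.2) is impossible, and the theorem is proved. ∎

## 6 Explicit solutions

### 6.1 The integrable family

For $n=2$ and integer $M\ge0$, Eq. (3.1) gives

$$
\delta\sqrt{c_1}\,(t-t_0)=\frac{\sqrt Q}M\sum_{j=1}^MR_ju^{-j}+r_M\ln\frac{2-Bu+2\sqrt Q}u . \tag{6.1}
$$

The $R_j$ follow from (3.5), and the first term is absent if $M=0$. Negative $M$ is obtained by inversion.

### 6.2 Fluids of physical interest

The seven values $w=-1,-\frac23,-\frac13,0,\frac13,\frac23,1$ discussed in [6] form 35 triples. For non-critical densities, exactly six are integrable in at least one time variable:

| Fluids | $t(a)$ elementary | $\eta(a)$ elementary |
|---|---|---|
| $\Lambda$, domain walls, curvature | yes | yes |
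| curvature, dust, radiation | yes | yes |
| radiation, $w=2/3$, stiff fluid | yes | yes |
| $\Lambda$, curvature, radiation | yes | no |
| $\Lambda$, dust, stiff fluid | yes | no |
| curvature, radiation, stiff fluid | no | yes |

The last five triples are those reported in [6]. With the first row added, that list is complete for these fluids.

Consider also dark energy with any constant $w<-1/3$, including phantom values. Combined with dust and radiation, it never forms an arithmetic progression. Combined with curvature and dust, it does so only for $w=-2/3$, where both integrality conditions fail. In these models, neither the lookback time nor the comoving distance is an elementary function of redshift for any non-critical densities.

### 6.3 Four fluids

The theorem says that integrability does not depend on the non-critical densities. This fails for four fluids, even with positive densities. Take $w=\frac13,\frac16,0,-\frac16$ and $x=\sqrt a$, with

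$$
H^2=\frac{\Pi(x)}{a^4},\qquad\Pi=1+2x+3x^2+4x^3 .
$$

The zeros of $\Pi$ are simple, since $(1-x)^2\Pi=1-5x^4+4x^5$. Differentiation verifies that

$$
t=\tfrac15\left[1+(x-1)\sqrt\Pi\,\right].
$$

For any cubic $\Pi$ with simple zeros and $\Pi(0)\ne0$, the form $dt=2x^3dx/\sqrt\Pi$ has no residues. As in Lemma 2, an elementary primitive must be $p_0\sqrt\Pi$ with $p_0$ linear. Then $\Pi$ is proportional to the cubic Taylor polynomial of $p_0^{-2}$. Up to rescalings of $a$ and $t$, only the densities above are integrable.

## 7 Concluding remarks

Conditions (2.4) and (2.5) play for three fluids the role that the Chebyshev theorem plays for two. They require neither rational equation of state parameters nor generic densities.

We have not classified the critical densities (2.3). They amount to one value of $z$ for each triple with rational $(w_2-w_1)/(w_3-w_1)$. The hypothesis cannot simply be dropped, because the genus falls there and extra elementary solutions occur, such as the Eddington-Lemaître universe. The theorem also concerns $t(a)$ and $\eta(a)$, and does not say when these relations can be inverted explicitly. For four or more fluids, Sec. 6.3 shows that any classification must involve the densities.

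## Appendix A: Proof of Lemma 1

The first claim follows by induction. Weights that multiply terms of negative index may be taken positive.

At stage $i$, and for each $m\in\mathbb Z$, let $m'$ be the integer with $i-n<ml+m'n\le i$. Set

$$
y_m=B^{-m}C^{-m'}x_{ml+m'n}.
$$

Then $y_{m+n}=y_m/z$. Since $l$ and $n$ are coprime, any $n$ consecutive $y_m$ list $x_{i-n+1},\dots,x_i$, up to order and non-zero factors.

Passing from stage $i-1$ to stage $i$ changes one residue class of $m$ modulo $n$, by

$$
y_m\to\kappa_i'\,y_m+\kappa_i\,y_{m-1}. \tag{A.1}
$$

After complex conjugation, assume $\phi\equiv\arg(1/z)\in[0,\pi]$. We show that the sequence is always of one of two types.

- **Type I.** Up to a shift and a common factor, $(y_0,\dots,y_{n-1})=(+,\dots,+,0,\dots,0)$, with both symbols present.
- **Type II.** No $y_m$ vanishes, and the arguments can be chosen non-decreasing, with $\arg y_{m+n}=\arg y_m+\phi$.

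Stage $0$ is of type I. In type I, the update (A.1) either preserves the pattern or turns the first zero positive. The result is of type I or II, and no new zero appears.

In type II, the new argument lies between those of $y_{m-1}$ and $y_m$, unless these point in opposite directions. In that event $\phi=\pi$, and $y_m,\dots,y_{m+n-1}$ share one argument. The result is then of type II, or of type I with exactly one zero.

A zero $x_i$ with $i\in S$ requires such a cancellation. Hence $z<0$, and from that stage on there is at most one zero per period. ∎

When $z<0$, the two types combine into a single description. At every stage, some $n$ consecutive $y_m$ have, up to a common factor, the pattern

$$
(+,\dots,+,0,\dots,0),\qquad\text{possibly with no zeros}, \tag{A.2}
$$

and the next $n$ have the opposite pattern.

## Appendix B: Irrational exponents

Suppose that either (a) $(e_2-e_1)/(e_3-e_1)$ is rational and $M$ is irrational, or (b) this ratio is irrational. After relabelling the fluids in case (b), $e_1$ and $e_2$ are linearly independent over $\mathbb Q$.

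Let $\Gamma$ be the additive group generated by $e_1/2,e_2,e_3$. Let $\mathcal F=\mathbb C(H,a^\gamma:\gamma\in\Gamma)$, with derivation $D=a\,d/da$.

Choose an additive map $\ell:\Gamma\to\mathbb Q$ with $\ell(e_1)=\ell(e_2)=2$. The powers of $a$ belonging to a basis of $\Gamma$ are algebraically independent. Hence $D_\ell a^\gamma=\ell(\gamma)a^\gamma$ defines a derivation of $\mathcal F$, and it commutes with $D$.

If $t$ is elementary, Liouville's theorem gives $1/H=Dg+\sum\gamma_iDF_i/F_i$. Applying $D_\ell$,

$$
D_\ell(1/H)=D\tilde g,\qquad\tilde g=D_\ell g+\sum\gamma_i\frac{D_\ell F_i}{F_i}\in\mathcal F. \tag{B.1}
$$

Let $\delta$ generate $\Gamma\cap\mathbb Q(e_2-e_1)$, with the sign of $e_2-e_1$, and put $u=a^{-\delta}$. Complete $\delta$ to a basis of $\Gamma$, which gives one or two further powers $u_1,u_2$ of $a$. In case (b), choose them so that $a^{e_1-e_3}=u^iu_1^j$ with $j>0$.

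Let $Q$ be the trinomial (2.2) in case (a), and the binomial $1+(c_2/c_1)a^{e_1-e_2}$ in case (b). Expand (B.1) in iterated Laurent series in $u_1$, and then $u_2$ if present, with coefficients in $\mathbb C(u,\sqrt Q)$.

The derivation $D$ does not mix different monomials in $u_1,u_2$. Extract the monomial that occurs in $a^{e_1/2}=u^{-M}$, where $M=e_1/(2\delta)$, and take the part odd in $\sqrt Q$. The left side gives $u^{-M}/\sqrt{c_1Q}$.

Thus $\omega_M=d(p\,u^{-M}\sqrt Q)$ with $p$ rational and $M$ irrational. This contradicts Lemma 2.

## Appendix C: Estimates for $(l,n)=(3,4)$

### C.1 Upper bounds on $\xi=E(P)$

By (5.2), $E(2P)=2\xi-1$.

**The range $0<b\le2$.** The cubic $f$ has real zeros $X_1<0<X_2<X_3$. Since $E$ vanishes at $X_1$ and $X_2$, Eq. (5.3) makes $X_0$ the mean of $X$ on $(X_1,X_2)$ with weight $f^{-1/2}$. The factor $(X_3-X)^{-1/2}$ is increasing, so

$$
-X_3/2=(X_1+X_2)/2<X_0<X_2 .
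$$

The point $2P$ lies on the unbounded real component and has $Y\le0$. Hence $E(2P)\le0$, and $\xi\le1/2$.

**The range $0<b<1/2$.** Here $X_3<\sqrt b$, and $f(0.26\,b)<0$ gives $X_2<0.26\,b$. By convexity, $f\ge(b-3X_2^2)(X_2-X)$ on $[0,X_2]$. Therefore

$$
\xi=\int_0^{X_2}\frac{(X-X_0)\,dX}{2\sqrt f}\le\left(X_2+\frac{\sqrt b}2\right)\sqrt{\frac{X_2}{b-3X_2^2}}<0.69\cdot0.54\sqrt b<\frac25\sqrt b . \tag{C.1}
$$

**The range $b\ge9/2$.** There is a single real zero $X_1\in(-3b/5,0)$. Applying (5.3) to $-P$ and $2P$ gives

$$
\xi=\int_{X_1}^0\frac{(X_0-X)\,dX}{2\sqrt f},\qquad3\xi-1=\int_0^1\frac{(X-X_0)\,dX}{2\sqrt f}.
$$

Suppose $\xi>0$. Then $X_0$ exceeds the weighted mean of $X$ on $(X_1,0)$. That mean exceeds $2X_1/3>-2b/5$, because $f/(X-X_1)$ decreases there. Since $\sqrt f\ge b/2-1$ on $[0,1]$,

$$
3\xi-1\le\frac{1/2+2b/5}{b-2}<1 .
$$

Thus $\xi<2/3$ throughout this range.

### C.2 The lower bound $\xi\ge2/3$

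Rescale to $C=-1$ and $B>0$, so that $b=B^4/4$. Define

$$
(T_m,U_m,V_m,W_m)=(-1)^m\,(-R_{4m+2},\,R_{4m+3},\,-R_{4m+4},\,-R_{4m+5}).
$$

Equation (3.6) becomes

$$
\xi=\frac{B^2T_0+2BU_0}{3BU_0+4V_0}. \tag{C.2}
$$

In case (A), $M=3$ or $6$, and (3.5) gives $\xi=2/3$ or $10/9$.

In case (B), we have $W_{-1}=0$, and (3.5) reads

$$
\begin{aligned}
(4m+3)W_m&=(4m+1)W_{m-1}+B(4m+\tfrac52)V_m,\\
(4m+4)T_{m+1}&=(4m+2)T_m-B(4m+\tfrac72)W_m,\\
(4m+5)U_{m+1}&=(4m+3)U_m-B(4m+\tfrac92)T_{m+1},\\
(4m+6)V_{m+1}&=(4m+4)V_m-B(4m+\tfrac{11}2)U_{m+1}.
\end{aligned} \tag{C.3}
$$

For any four consecutive $R_j$, the sequence $y_m$ of Appendix A has, up to an overall sign, the signs of $(\dots,W,T,U,V,-W,-T,\dots)$. By (A.2), $T_0,U_0,V_0$ have a common sign. Normalize the $R_j$ so that $V_0=1$.

Consider the first non-positive term in $T_0,U_0,V_0,W_0,T_1,\dots$. It occurs no later than $R_{M+1}=0$, so (C.3) is valid up to it. It is not a $W$, by (C.3), and it is not a $T$ or a $U$, by (A.2). Hence

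$$
V_0,\dots,V_m>0\quad\Longrightarrow\quad\text{all terms through }U_{m+1}\text{ are positive}. \tag{C.4}
$$

In particular $T_1>0$, which gives $T_0>35B^2/24$.

Suppose that $\xi<2/3$. Equation (C.2) becomes $B^2T_0+(2-3\xi)BU_0=4\xi$, with both terms positive. Thus $B^4<96\xi/35<2$, so $b<1/2$. Now (C.1) gives $\xi<B^2/5$, and it follows that

$$
B<\tfrac34,\qquad T_0<\tfrac45,\qquad U_0<\tfrac B2 . \tag{C.5}
$$

Let a bar denote division of the $m$-th term by $\prod_{i=0}^{m-1}\frac{4i+4}{4i+6}$. While the terms are positive, (C.3) implies

$$
\bar U_{m+1}\le\bar U_m,\qquad\bar V_{m+1}\ge\bar V_m-B\bar U_{m+1},
$$

$$
\bar W_m\ge\bar W_{m-1}+\tfrac56B\bar V_m,\qquad\bar T_{m+1}\le\bar T_m-B\bar W_m .
$$

Set $L=\lfloor2/B\rfloor$. By induction and (C.4), $\bar V_m\ge1-mB^2/2>0$ for $m\le L$. Hence $\bar T_{L+1}>0$, and

$$
T_0>\frac56B^2\sum_{m=0}^L\sum_{i=0}^m\left(1-\frac{iB^2}2\right)=\frac5{12}B^2(L+1)(L+2)\left(1-\frac{LB^2}6\right)>\frac53\left(1-\frac B3\right)>\frac54 .
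$$

This contradicts (C.5). Therefore $\xi\ge2/3$.
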